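\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title{The sharp Calabi--Yau volume estimate for spectral Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly the volume of a complete noncompact $n$-manifold can grow
when the operator $-\gamma\Delta+\Ric$ is nonnegative. The linear lower bound of
Calabi and Yau fails for every $\gamma>0$. For $\gamma<\frac{n}{n-1}$ we show that
the volume is either finite or grows at least like an explicit, optimal power of
the radius. Finite volume can occur exactly when $\gamma\geq\frac{4}{n-1}$ or
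$\gamma>\frac{n}{n-1}$.

No bound on the positive solutions of the operator is assumed. As a consequence,
we obtain the optimal volume lower bound for stable minimal hypersurfaces in
manifolds of nonnegative bi-Ricci curvature, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension
$n\geq2$. If its Ricci curvature is nonnegative, then a theorem of Calabi
\cite{Ca} and Yau \cite{Y} gives
\begin{equation*}
\Vol(B_p(r))\geq c\,r\qquad\text{for all }r\geq1.
\end{equation*}
Cylinders show that the linear rate is optimal. A recent approach to this theorem
through mean-concave exhaustions is due to Bi and Zhu \cite{BZ}.

In many problems the Ricci curvature is nonnegative only in an averaged sense.
Write $\rho(x)$ for the lowest eigenvalue of the Ricci tensor at $x$, and let
$\gamma>0$. The Ricci curvature is called nonnegative in the spectral sense if
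\begin{equation}
\int_M\left(\gamma|\nabla\phi|^2+\rho\,\phi^2\right)\geq0 \label{S}
\end{equation}
for all compactly supported smooth functions $\phi$. The condition becomes weaker
as $\gamma$ increases. By \cite{FS}, it is equivalent to the existence of a
positive function $u$ with $\gamma\Delta u\leq\rho u$. Stable minimal
hypersurfaces are the main source of examples.

Several classical comparison theorems have been extended to this setting. Diameter
estimates go back to Shen and Ye \cite{SY}; see also Xu \cite{X}. Antonelli and Xu
\cite{AX} proved the sharp analogue of Bishop's bound on the total volume. The
number of ends was studied by Li and Wang \cite{LW}. A sharp splitting theorem,
valid for $\gamma<\frac4{n-1}$, was obtained by Antonelli, Pozzetta and Xu
\cite{APX} and by Catino, Mari, Mastrolia and Roncoroni \cite{CMMR}. For surfaces
we refer to Castillon \cite{C} and to B\'erard and Castillon \cite{BC}.

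This paper addresses the corresponding problem for the theorem of Calabi and Yau.
Does (\ref{S}) force the volume to be infinite, and what is the slowest possible
growth? The difficulty is that the usual comparison arguments control the measure
$u^\gamma dv$, and $u$ may be unbounded. It turns out that the answer differs from
the classical one for every $\gamma>0$.

For $0<\gamma\leq\frac n{n-1}$, let $\beta=\beta(n,\gamma)$ be the unique number
in $(0,1]$ such that
\begin{equation}
\frac\gamma4(1+\beta)^2=\beta+\frac{\beta^2}{n-1}. \label{beta}
\end{equation}
Explicitly,
\begin{equation*}
\beta=\frac{\gamma}{2-\gamma+2\sqrt{1-\frac{n-2}{n-1}\gamma}}.
\end{equation*}
It increases from $0$ to $1$ as $\gamma$ goes from $0$ to $\frac n{n-1}$. Our
first result is the following.

\begin{theorem}\label{A}
Let $M^n$ be a complete noncompact manifold satisfying (\ref{S}), where
$\gamma<\frac4{n-1}$ and $\gamma\leq\frac n{n-1}$. Then there is a constant $c>0$
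such that, for all large $r$,
\begin{equation*}
\Vol(B_p(r))\geq
\begin{cases}
c\,r^{1-\beta}&\text{if }\gamma<\frac n{n-1},\\[2pt]
c\,\ln r&\text{if }\gamma=\frac n{n-1}.
\end{cases}
\end{equation*}
\end{theorem}

When $\gamma\geq\frac4{n-1}$, the comparison argument along geodesics breaks down,
and the volume may be finite. The next result shows that for
$\gamma<\frac n{n-1}$ this is the only way in which the estimate can fail.

\begin{theorem}\label{B}
Let $M^n$ be a complete noncompact manifold satisfying (\ref{S}) with
$\gamma<\frac n{n-1}$. Then either $M$ has finite volume, or there is a constant
$c>0$ such that
\begin{equation*}
\Vol(B_p(r))\geq c\,r^{1-\beta}\qquad\text{for all large }r.
\end{equation*}
\end{theorem}

Both theorems will be proved for a single end, with (\ref{S}) assumed only for
functions supported in that end. The exponent and the two thresholds for $\gamma$
cannot be improved.

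\begin{theorem}\label{C}
For every $n\geq2$ there are complete rotationally symmetric metrics on
$\mathbb R^n$ that satisfy (\ref{S}) and have the following properties.
\begin{enumerate}
\item If $\gamma\leq\frac n{n-1}$, the volume of $B_p(r)$ can be comparable to
$\int_1^rs^{-\beta}ds$ as $r\to\infty$.
\item If $\gamma\geq\frac4{n-1}$ or $\gamma>\frac n{n-1}$, the volume can be
finite.
\item If $\gamma>\frac n{n-1}$ and $\omega(r)$ is any function tending to
infinity, the volume can be infinite with $\Vol(B_p(r))\leq\omega(r)$ for all
large $r$.
\end{enumerate}
\end{theorem}

Theorems \ref{A} and \ref{C} together settle the question of infinite volume.

\begin{corollary}
Condition (\ref{S}) forces every complete noncompact $n$-manifold to have
infinite volume if and only if $\gamma\leq2$ for $n=2$, $\gamma\leq\frac32$ for
$n=3$, and $\gamma<\frac4{n-1}$ for $n\geq4$.
\end{corollary}

For $n\geq5$ the transition is abrupt. As $\gamma$ increases to $\frac4{n-1}$, the
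optimal exponent decreases to $\frac{n-4}{n-3}>0$, and yet finite volume appears
at the endpoint. One borderline statement is not proved here: for $n\geq4$ and
$\gamma=\frac n{n-1}$, we do not show that infinite volume implies logarithmic
growth.

We now turn to minimal hypersurfaces. The bi-Ricci curvature, introduced in
\cite{SY}, assigns to an orthonormal pair $e_1,e_2$ the number
\begin{equation*}
\Ric(e_1,e_1)+\Ric(e_2,e_2)-K(e_1,e_2).
\end{equation*}
In dimension three it is half of the scalar curvature. Stable minimal surfaces of
finite area in that setting were studied by Gromov and Lawson \cite{GL}.

\begin{theorem}\label{D}
Let $M^n$ be a complete noncompact two-sided stable minimal hypersurface in a
manifold of nonnegative bi-Ricci curvature.
\begin{enumerate}
\item If $n\leq4$, then $M$ has infinite volume. This fails for every $n\geq5$.
\item If $M$ has infinite volume, then its intrinsic balls satisfy
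\begin{equation*}
\Vol(B_p(r))\geq c\,r^{\frac2{2+\sqrt{n-1}}}\qquad\text{for all large }r.
\end{equation*}
The exponent is optimal for every $n\geq2$.
\end{enumerate}
\end{theorem}

For example, the least possible area growth of a complete noncompact two-sided
stable minimal surface in a three-manifold of nonnegative scalar curvature is
$r^{2/3}$.

In Section \ref{comp} we establish a monotonicity formula along the geodesics of
a conformal metric and deduce Theorem \ref{A}. Section \ref{gap} contains an
integral gradient estimate at a critical exponent, from which Theorem \ref{B}
follows. The examples are constructed in Section \ref{ex}, where we also prove
Theorem \ref{D}.

\section{\label{comp}Comparison geometry and volume lower bound}

Throughout the paper we write $m:=n-1$ and $B(r):=B_p(r)$. An end $E$ is an
unbounded component of the complement of a compact smooth domain. We set
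\begin{equation*}
V_E(r):=\Vol(E\cap B(r)),
\end{equation*}
and we say that (\ref{S}) holds on $E$ if it holds for all
$\phi\in C_c^\infty(E)$. In terms of $v:=\gamma\ln u$, the inequality
$\gamma\Delta u\leq\rho u$ reads
\begin{equation}
\Delta v+\frac1\gamma|\nabla v|^2\leq\rho. \label{v}
\end{equation}

As in \cite{F,SY}, we work with distance functions of the metric $e^{2v}g$. All
derivatives, lengths and volumes are taken with respect to $g$ unless stated
otherwise. The relevant quadratic form is
\begin{equation*}
Q(H,z):=\frac{H^2}m+Hz+\frac{z^2}\gamma,
\end{equation*}
which is positive definite precisely when $\gamma<\frac4m$.

\begin{lemma}\label{Ricc}
Let $v$ and $d$ be smooth functions on an open set, where $v$ satisfies (\ref{v})
and $|\nabla d|=e^v$. Put
\begin{equation*}
\nu:=-\frac{\nabla d}{|\nabla d|},\qquad H:=\dv\,\nu,\qquad h:=H+v',
\end{equation*}
where a prime denotes differentiation along $\nu$. Then
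\begin{equation}
h'\leq-Q(H,v'). \label{c1}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm{II}$ be the second fundamental form of the level sets of $d$.
Commuting derivatives gives
\begin{equation*}
H'=\dv(\nabla_\nu\nu)-|\mathrm{II}|^2-\Ric(\nu,\nu).
\end{equation*}
The vector $\nabla_\nu\nu$ is the part of $\nabla\ln|\nabla d|$ orthogonal to
$\nu$, so it equals $\nabla v-v'\nu$. Hence
\begin{equation*}
h'=\Delta v-Hv'-|\mathrm{II}|^2-\Ric(\nu,\nu).
\end{equation*}
The lemma follows from (\ref{v}), $|\nabla v|\geq|v'|$ and
$|\mathrm{II}|^2\geq H^2/m$.
\end{proof}

The function $h$ is the logarithmic derivative of the weighted volume element,
whereas we need to integrate $H$. To do so, we couple the logarithm of the
unweighted volume element with $sh$, where $s$ is arclength. A coupling of this
kind was used by Munteanu and Wang \cite{MW} to bound Riemannian volume from above
under a lower bound on the Bakry--\'Emery tensor. Define
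\begin{equation*}
\alpha:=\frac{\gamma(1+\beta)}2,\qquad
\kappa:=\frac{1-\beta+2\beta/m}{1+\beta}>0.
\end{equation*}
By (\ref{beta}) we have $\alpha=2\beta(1+\beta/m)/(1+\beta)$, and a direct
computation gives
\begin{equation}
\alpha-\beta=\beta\kappa,\qquad \nabla Q(-\beta,\alpha)=(1-\kappa,1),\qquad
Q(-\beta,\alpha)=\beta\kappa. \label{c2}
\end{equation}

\begin{proposition}\label{Mono}
Assume that $\gamma<\frac4m$ and $\gamma\leq\frac nm$. In the setting of Lemma
\ref{Ricc}, consider an integral curve of $\nu$ defined for $0\leq s<L$, where
$L\geq2$, and let $J(s):=\exp\int_0^sH$. Then
\begin{equation}
\ln\left(s^\beta J(s)\right)-\frac{s\,h(s)}\kappa \label{c3}
\end{equation}
is nondecreasing. Moreover,
\begin{equation}
J(s)\geq c(n,\gamma)\,e^{v(0)-v(1)}\,s^{-\beta}
\qquad\text{for }1\leq s\leq\frac L2. \label{c4}
\end{equation}
\end{proposition}

\begin{proof}
Since $Q$ is convex, it lies above its tangent plane at $(-\beta/s,\alpha/s)$. By
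(\ref{c2}), this says that
\begin{equation*}
Q(H,v')\geq\frac{(1-\kappa)H+v'}s-\frac{\beta\kappa}{s^2}.
\end{equation*}
Together with (\ref{c1}), we get
\begin{equation*}
(sh)'\leq\kappa\left(H+\frac\beta s\right),
\end{equation*}
which is the monotonicity of (\ref{c3}).

As $Q$ is positive definite, there is $\mu=\mu(n,\gamma)>0$ with
$h'\leq-\mu h^2$. Since $h$ is finite on $[0,L)$, it follows that
\begin{equation}
-\frac1{\mu(L-s)}\leq h(s)\leq\frac1{\mu s}. \label{c5}
\end{equation}
In particular, $|sh|\leq1/\mu$ for $s\leq L/2$. The monotonicity of (\ref{c3})
then yields
\begin{equation*}
s^\beta J(s)\geq e^{-2/(\mu\kappa)}J(1)\qquad\text{for }1\leq s\leq\frac L2.
\end{equation*}
Finally, (\ref{c5}) gives $J(1)e^{v(1)-v(0)}=\exp\int_0^1h\geq e^{-1/\mu}$. This
proves (\ref{c4}).
\end{proof}

Theorem \ref{A} is contained in the following statement.

\begin{theorem}\label{A'}
Let $E$ be an end of a complete manifold $M^n$. Suppose that (\ref{S}) holds on
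$E$, with $\gamma<\frac4{n-1}$ and $\gamma\leq\frac n{n-1}$. Then there is $c>0$
such that
\begin{equation*}
V_E(r)\geq c\int_1^rs^{-\beta}ds\qquad\text{for all large }r.
\end{equation*}
\end{theorem}

\begin{proof}
The function $\rho$ is locally Lipschitz. The exhaustion argument of \cite{FS}
therefore gives a positive solution $u\in C^2(E)$ of $\gamma\Delta u=\rho u$. Fix
$r_0$ with $\partial E\subset B(r_0)$, and fix $v_0\in C^2(M)$ equal to
$\gamma\ln u$ on $E\setminus B(r_0)$. Put
\begin{equation*}
\Lambda:=1+\sup_{B(r_0+5)}|v_0|.
\end{equation*}
In this proof, $c$ denotes positive constants independent of $r$.

Given $r\geq1$, choose a bounded smooth domain $D\supset B(r_0+3+2r)$. Then
$\Sigma:=\partial D\cap E$ is a nonempty closed hypersurface, and
$Z:=(\overline D\cap E)\setminus B(r_0)$ is a compact subset of $E$.

We first replace $v_0$ by a smooth function. Let $\varphi>0$ be a first Dirichlet
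eigenfunction of $-\gamma\Delta+\rho$ on a connected smooth domain that contains
$Z$ and is relatively compact in $E$. Its eigenvalue is positive, by (\ref{S}) and
strict domain monotonicity. Thus $u+\varepsilon\varphi$ is a strict supersolution
on $Z$ for every $\varepsilon>0$, and so is any function sufficiently close to it
in $C^2$. Hence there is $v\in C^\infty(M)$ that satisfies (\ref{v}) on $Z$, has
$|v-v_0|\leq1$ on $D$, and is constant outside a compact set.

Let $d$ be the distance from $\Sigma$ in the complete metric $e^{2v}g$, and let
$d_0$ be the minimum of $d$ on $\overline{B(r_0)}$. A shortest path in this metric
from $\overline{B(r_0)}$ to $\Sigma$ lies in $E$. It passes through a point
$x_0\in\partial B(r_0+2)$, and $d(x_0)\leq d_0-2e^{-\Lambda}$. With
$\delta:=e^{-2\Lambda}$, it follows that
\begin{equation}
d<d_0\qquad\text{on }B_{x_0}(\delta). \label{c6}
\end{equation}
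Since $x_0$ lies in a fixed compact set, $\Vol(B_{x_0}(\delta))\geq c$. The cut
locus of $\Sigma$ is closed and has measure zero. Away from it and from $\Sigma$,
the function $d$ is smooth and $|\nabla d|=e^v$. By the coarea formula, some level
set of $d$ meets $B_{x_0}(\delta)$, outside the cut locus, in a smooth
hypersurface $S$ with $\mathrm{Area}(S)\geq c$.

For $y\in S$, let $\sigma_y(s)$ be the integral curve of
$\nu=-\nabla d/|\nabla d|$ starting at $y$. It is a reparametrization of the
minimizing geodesic of $e^{2v}g$ from $y$ to $\Sigma$, so it avoids the cut locus.
By (\ref{c6}), it also avoids $\overline{B(r_0)}$. It therefore stays in $Z$ until
it reaches $\Sigma$, and its length is at least $2r$.

The map $(y,s)\mapsto\sigma_y(s)$ is injective on $S\times[0,r]$, because $d$ is
constant on $S$ and strictly decreasing along $\nu$. Since $\nu$ is the unit
normal of $S$, the Jacobian of this map is $J=\exp\int_0^s\dv\,\nu$. Its image
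lies in $E\cap B(r_0+3+r)$. By (\ref{c4}),
\begin{equation*}
V_E(r_0+3+r)\geq\int_S\int_1^rJ\,ds\,dy
\geq c\,e^{-2\Lambda}\int_1^rs^{-\beta}ds.
\end{equation*}
This proves the theorem.
\end{proof}

By (\ref{c5}), the same curves satisfy $Je^v\geq c$ for $s\leq r$. Hence the
weighted volume $\int_{E\cap B(r)}e^{v_0}$ grows at least linearly, and the
classical estimate is recovered when $u$ is bounded above.

\section{\label{gap}The volume gap}

In this section we assume only that $\gamma<\frac nm$, so $Q$ may be indefinite.
Set $k:=1+1/\beta>2$. By (\ref{beta}), $k$ is a zero of the concave function
\begin{equation*}
\delta(q):=q-1+\frac1m-\frac{\gamma q^2}4.
\end{equation*}
Since $\delta(2)=\frac nm-\gamma>0$, we have $\delta(q)>0$ for $2\leq q<k$. We
also set
\begin{equation*}
\eta(q):=\frac\gamma2-\frac1q.
\end{equation*}
From $\delta(k)=0$ and $k>2$ we see that $\eta(k)>0$.

The role of the distance function will be played by a harmonic function. We
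construct it as a limit of solutions of $\Delta f=\lambda f$, and this is where
infinite volume is used. Testing a stability inequality with powers of a gradient
is a standard device; see for example \cite{LW}. Here we need an estimate that
survives at the exponent $q=k$, where the usual coercive term vanishes.

\begin{proposition}\label{Grad}
Let $E$ be an end of infinite volume on which (\ref{S}) holds with
$\gamma<\frac nm$. Then there is a harmonic function $b\geq0$, smooth on
$\overline E$, such that
\begin{equation}
b=0\ \text{ on }\partial E,\qquad\int_{\partial E}|\nabla b|=1, \label{g0}
\end{equation}
and, for some constant $C$,
\begin{equation}
\int_{\{b<t\}}|\nabla b|^{k+2}\leq C\,t^2\qquad\text{for all }t\geq1. \label{g1}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the approximating functions.}
For $\lambda>0$, solve $\Delta G=\lambda G$ on an exhaustion of $E$, with $G=1$ on
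$\partial E$ and $G=0$ on the outer boundary. The solutions increase to a function
$0<G_\lambda\leq1$. Put $\Phi_\lambda:=\int_{\partial E}|\nabla G_\lambda|$.
Integrating by parts on the exhaustion and passing to the limit gives
\begin{equation}
\lambda\int_EG_\lambda\leq\Phi_\lambda,\qquad
\int_E\left(|\nabla G_\lambda|^2+\lambda G_\lambda^2\right)\leq\Phi_\lambda.
\label{g2}
\end{equation}
As $\lambda\downarrow0$, the functions $G_\lambda$ increase to a harmonic function
$G_0\leq1$. We claim that
\begin{equation}
\lambda/\Phi_\lambda\to0. \label{g3}
\end{equation}
If $G_0\equiv1$, this follows from (\ref{g2}) and $\Vol(E)=\infty$. Otherwise
$\Phi_\lambda$ has a positive limit, by the Hopf lemma.

Define
\begin{equation*}
f_\lambda:=\frac{G_\lambda}{\Phi_\lambda},\qquad
b_\lambda:=\frac{1-G_\lambda}{\Phi_\lambda}.
\end{equation*}
Then $b_\lambda\geq0$ satisfies (\ref{g0}), and
\begin{equation*}
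\Delta b_\lambda=-\lambda f_\lambda=\lambda b_\lambda-\lambda/\Phi_\lambda
\end{equation*}
tends to zero uniformly, by (\ref{g3}). On a fixed collar of $\partial E$, the
superharmonic function $b_\lambda$ lies above the harmonic function that vanishes
on $\partial E$ and equals the minimum of $b_\lambda$ on the other boundary of the
collar. By (\ref{g0}), that minimum is bounded independently of $\lambda$. The
Harnack inequality, the maximum principle and Schauder estimates now bound
$b_\lambda$ and all its derivatives on compact subsets of $\overline E$. Along a
sequence $\lambda\to0$, the functions $b_\lambda$ converge smoothly on compact
sets to a harmonic function $b\geq0$ satisfying (\ref{g0}).

\smallskip
\emph{Step 2: an integral inequality.}
Fix a small $\lambda>0$, and write $f:=f_\lambda$ and $w:=|\nabla f|$. At a point
where $w>0$, use an orthonormal frame with $e_1=\nabla f/w$. Then
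\begin{equation*}
|\nabla^2f|^2\geq f_{11}^2+2\sum_{j>1}f_{1j}^2+\frac{(\lambda f-f_{11})^2}m
\geq\frac nm|\nabla w|^2-\frac{2\lambda}mff_{11}.
\end{equation*}
The Bochner formula therefore gives
\begin{equation*}
w\Delta w\geq\frac1m|\nabla w|^2+\rho w^2-\frac{2\lambda}mff_{11}.
\end{equation*}
For $q>2$ we also have
\begin{equation*}
\dv\left(fw^{q-2}\nabla f\right)
=w^q+\lambda f^2w^{q-2}+(q-2)fw^{q-2}f_{11}\geq(q-2)fw^{q-2}f_{11}.
\end{equation*}
With $c_q:=\frac2{m(q-2)}$, these two inequalities imply
\begin{equation}
\frac1q\Delta w^q+c_q\lambda\,\dv\left(fw^{q-2}\nabla f\right)
\geq\left(q-1+\frac1m\right)w^{q-2}|\nabla w|^2+\rho w^q. \label{g4}
\end{equation}
Since $q>2$, the function $w^q$ is $C^2$ and the vector field $w^{q-2}\nabla f$ is
$C^1$. Both sides of (\ref{g4}) vanish where $w=0$, so (\ref{g4}) holds on all of
$E$.

Let $\psi$ be a Lipschitz function with compact support in $E$. Multiply
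(\ref{g4}) by $\psi^2$, integrate by parts, and apply (\ref{S}) to
$\psi w^{q/2}$. The result is
\begin{equation}
\begin{split}
\delta(q)\int w^{q-2}|\nabla w|^2\psi^2\leq{}&
\gamma\int w^q|\nabla\psi|^2+\eta(q)\int\langle\nabla w^q,\nabla\psi^2\rangle\\
&-c_q\lambda\int fw^{q-2}\langle\nabla f,\nabla\psi^2\rangle.
\end{split} \label{g5}
\end{equation}

\smallskip
\emph{Step 3: the test function.}
Fix $q_0\in(2,k)$ with $\eta(q_0)>0$, and let $q_0\leq q<k$ and $t\geq1$. In what
follows, $C$ denotes constants independent of $q$, $t$ and small $\lambda$. Put
\begin{equation*}
\theta:=\frac{\eta(q)}{2\gamma},\qquad
\phi:=\left(1+\frac{b_\lambda}t\right)^{-\theta},\qquad\psi:=\chi\phi,
\end{equation*}
where $\chi\geq0$ is a cutoff function. Since $\nabla b_\lambda=-\nabla f$ and
$\Delta f\geq0$, we have
\begin{equation}
\nabla\phi^2=\frac{2\theta\phi^2}{t+b_\lambda}\nabla f,\qquad
\Delta\phi^2\geq\frac{2\theta\phi^2w^2}{(t+b_\lambda)^2}. \label{g6}
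\end{equation}
We treat the three terms on the right of (\ref{g5}) in order. For the first,
\begin{equation*}
|\nabla\psi|^2\leq\frac{2\theta^2\psi^2w^2}{(t+b_\lambda)^2}
+2\phi^2|\nabla\chi|^2.
\end{equation*}
For the second, integration by parts gives
\begin{equation*}
\int\langle\nabla w^q,\nabla\psi^2\rangle
=-\int w^q\chi^2\Delta\phi^2+\int\phi^2\langle\nabla w^q,\nabla\chi^2\rangle
-\int w^q\langle\nabla\chi^2,\nabla\phi^2\rangle.
\end{equation*}
In the third, the part containing $\langle\nabla f,\nabla\phi^2\rangle\geq0$ can be
dropped. Using (\ref{g6}) and $2\gamma\theta^2-2\theta\eta(q)=-\theta\eta(q)$, we
arrive at
\begin{equation}
\begin{split}
&\delta(q)\int w^{q-2}|\nabla w|^2\psi^2
+\theta\eta(q)\int\frac{w^{q+2}\psi^2}{(t+b_\lambda)^2}\\
&\quad\leq C\int\phi^2\left(w^q|\nabla\chi|^2+\chi|\nabla\chi|
\left(w^{q-1}|\nabla w|+\frac{w^{q+1}}{t+b_\lambda}+\lambda fw^{q-1}\right)\right).
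\end{split} \label{g7}
\end{equation}
Unlike $\delta(q)$, the coefficient $\theta\eta(q)$ stays bounded away from zero
as $q\to k$.

\smallskip
\emph{Step 4: removing the cutoff.}
Take $\chi=\chi_0\xi^k$. Here $0\leq\chi_0\leq1$ is a fixed smooth function that
vanishes near $\partial E$ and equals $1$ outside a bounded set. The function
$0\leq\xi\leq1$ equals $1$ on $B(R)$, vanishes outside $B(2R)$, and has
$|\nabla\xi|\leq1/R$. By Step 1, the support of $\nabla\chi_0$ contributes at most
$C$ to the right side of (\ref{g7}).

On $B(2R)\setminus B(R)$, the Cauchy--Schwarz inequality absorbs the two middle
terms into half of the left side. What remains is at most
\begin{equation}
\frac{C'}R\int_{E\cap(B(2R)\setminus B(R))}
\left(w^q\xi^{2k-2}+fw^{q-1}\xi^{2k-1}\right), \label{g8}
\end{equation}
where $C'$ may depend on $q$, $t$ and $\lambda$, but not on $R$. Where
$w\xi\leq1$, the integrand is at most $w^2+fw$, which is integrable on $E$ by
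(\ref{g2}). Where $w\xi\geq1$, it is at most $(1+\sup f)w^{q+2}\chi^2$. For fixed
$\lambda$, both $f$ and $b_\lambda$ are bounded by $1/\Phi_\lambda$. Hence
(\ref{g8}) is at most
\begin{equation*}
\frac{C''}R\left(1+\int\frac{w^{q+2}\psi^2}{(t+b_\lambda)^2}\right)
\end{equation*}
with $C''$ independent of $R$. We absorb the last integral into the left side of
(\ref{g7}) and let $R\to\infty$. This gives
\begin{equation*}
\int_E\frac{w^{q+2}\chi_0^2\phi^2}{(t+b_\lambda)^2}\leq C.
\end{equation*}
Together with the local bounds of Step 1, it follows that
\begin{equation*}
\int_{\{b_\lambda<t\}}|\nabla b_\lambda|^{q+2}\leq C\,t^2.
\end{equation*}
Letting $q\to k$ and then $\lambda\to0$, we obtain (\ref{g1}) from Fatou's lemma.
\end{proof}

We can now prove Theorem \ref{B}, again for a single end. The complement of a
compact smooth domain has finitely many components, so a manifold of infinite
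volume has an end of infinite volume.

\begin{theorem}\label{B'}
Let $E$ be an end of infinite volume of a complete manifold $M^n$. Suppose that
(\ref{S}) holds on $E$ with $\gamma<\frac n{n-1}$. Then there is $c>0$ such that
$V_E(r)\geq c\,r^{1-\beta}$ for all large $r$.
\end{theorem}

\begin{proof}
Let $b$ be the function from Proposition \ref{Grad}. Take $r$ so large that
$\partial E\subset B(r/2)$ and $V:=V_E(r)\geq1$. Let $0\leq\chi\leq1$ equal $1$ on
$B(r/2)$, vanish outside $B(r)$, and satisfy $|\nabla\chi|\leq2/r$. For $t\geq1$,
put
\begin{equation*}
\zeta:=\left(1-\frac bt\right)_+,\qquad\Omega:=E\cap B(r)\cap\{b<t\}.
\end{equation*}
Since $b$ is harmonic and satisfies (\ref{g0}),
\begin{equation*}
1=-\int_E\langle\nabla b,\nabla(\chi\zeta)\rangle
\leq\frac2r\int_\Omega|\nabla b|+\frac1t\int_\Omega|\nabla b|^2.
\end{equation*}
By H\"older's inequality and (\ref{g1}),
\begin{equation*}
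1\leq\frac Cr\left(t^2V^{k+1}\right)^{\frac1{k+2}}
+C\left(t^{2-k}V^k\right)^{\frac1{k+2}}.
\end{equation*}
Choose $t=C_1V^{k/(k-2)}$, with $C_1\geq1$ so large that the last term is at most
$\frac12$. Since
\begin{equation*}
\frac{2k}{k-2}+k+1=\frac{(k+2)(k-1)}{k-2},
\end{equation*}
we conclude that $r\leq C\,V^{(k-1)/(k-2)}$. As $\frac{k-2}{k-1}=1-\beta$, the
theorem follows.
\end{proof}

\section{\label{ex}Sharpness and minimal hypersurfaces}

\subsection{Rotationally symmetric examples}

We first show that a suitable solution of the Riccati inequality (\ref{c1}) can be
realized on $\mathbb R^n$ by making the cross sections thin.

\begin{lemma}\label{Real}
Let $H$ and $z$ be smooth functions on $(0,\infty)$ such that
\begin{equation}
(H+z)'\leq-Q(H,z), \label{e1}
\end{equation}
with $H=m/r$ and $z=0$ on $(0,1]$. Suppose that $H$, $z$, $H'$, $z'$ and
$A(r):=\exp\int_1^rH$ are bounded on $[1,\infty)$. Then, for all small
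$\varepsilon>0$, there is a complete rotationally symmetric metric $g$ on
$\mathbb R^n$ satisfying (\ref{S}) and equal to
\begin{equation}
dr^2+\varepsilon^2A(r)^{2/m}g_{S^m} \label{e2}
\end{equation}
on $\{r\geq\frac12\}$. If $\gamma\leq1$, then $(\mathbb R^n,g)$ is also a
two-sided stable minimal hypersurface in a complete manifold of nonnegative
bi-Ricci curvature.
\end{lemma}

\begin{proof}
For $r\leq1$, the metric (\ref{e2}) is the cone $dr^2+\varepsilon^2r^2g_{S^m}$.
Replace $\{r<\frac12\}$ by a smooth rotationally symmetric cap of nonnegative
sectional curvature. Set $v:=\int_1^rz$, extended by zero over the cap. Then
(\ref{v}) holds on the cap and for $r\leq1$.

For $r\geq1$, inequality (\ref{e1}) says that
\begin{equation}
\Delta v+\frac1\gamma|\nabla v|^2=z'+Hz+\frac{z^2}\gamma
\leq-H'-\frac{H^2}m=\Ric(\partial_r,\partial_r). \label{e3}
\end{equation}
If $m=1$, the right side is $\rho$. If $m\geq2$, the other Ricci eigenvalue is
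\begin{equation*}
\frac{m-1}{\varepsilon^2A^{2/m}}-\frac{H'+H^2}m,
\end{equation*}
which exceeds $\Ric(\partial_r,\partial_r)$ on $[1,\infty)$ when $\varepsilon$ is
small. Thus (\ref{v}) holds everywhere, and (\ref{S}) follows.

Now let $\gamma\leq1$, and consider the complete metric $g+e^{2v}dt^2$ on
$\mathbb R^n\times\mathbb R$. The slice $\{t=0\}$ is totally geodesic. It is
stable, because the Killing field $\partial_t$ gives it a positive Jacobi field.
Over the cap and over $\{r\leq1\}$, the ambient sectional curvature is
nonnegative.

Over $\{r\geq1\}$, take an orthonormal frame consisting of $\partial_r$,
$e^{-v}\partial_t$ and $m$ vectors tangent to the sphere. The Ricci tensor is
diagonal in this frame, and the curvature operator is diagonal in the induced
basis of bivectors. The bi-Ricci curvature is the restriction of a quadratic form
that is diagonal in the same basis, so it suffices to consider pairs of frame
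vectors. For the pair $\partial_r$, $e^{-v}\partial_t$, it equals
\begin{equation*}
\Ric_g(\partial_r,\partial_r)-\Delta v-|\nabla v|^2,
\end{equation*}
which is nonnegative by (\ref{e3}). If $m=1$, all pairs give this same value. If
$m\geq2$, every other pair contains a vector tangent to the sphere. Its bi-Ricci
curvature is then at least $\varepsilon^{-2}A^{-2/m}-C$, with $C$ independent of
$r$ and $\varepsilon$. This is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{C}]
Let $y$ be a smooth function on $(0,\infty)$ with $y=1$ on $(0,1]$, such that $y$
and $y'$ are bounded and $Q(y,1-y)\geq0$. Define
\begin{equation}
\tau(r):=\int_0^rQ(y,1-y),\qquad H:=\frac y\tau,\qquad z:=\frac{1-y}\tau.
\label{e4}
\end{equation}
Then (\ref{e1}) holds with equality. All hypotheses of Lemma \ref{Real} are
satisfied, provided that $A$ is bounded.

(1) Clearly $Q(y,1-y)>0$ for $0\leq y\leq1$. For $y=-x<0$,
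\begin{equation*}
Q(y,1-y)=\left(\frac1m-1+\frac1\gamma\right)x^2
+\left(\frac2\gamma-1\right)x+\frac1\gamma,
\end{equation*}
and this is positive because $\gamma\leq\frac nm\leq2$. Let $y$ decrease from $1$
to $-1/\kappa$ on $[1,2]$ and remain constant afterwards. By (\ref{c2}), for
$r\geq2$ we have $(y,1-y)=(-\beta,\alpha)/(\beta\kappa)$. Hence
\begin{equation}
\tau'=\frac1{\beta\kappa}\qquad\text{and}\qquad(A\tau^\beta)'=0. \label{e5}
\end{equation}
So $A$ is comparable to $r^{-\beta}$, which proves (1).

(2) Since (\ref{S}) weakens as $\gamma$ increases, it is enough to treat $\gamma$
slightly larger than $\frac nm$, and $\gamma=\frac4m$ with $m\geq3$.

The value of $\gamma$ determined by (\ref{beta}) has positive derivative at
$\beta=1$. Thus, for $\gamma$ slightly larger than $\frac nm$, equation
(\ref{beta}) has a root $\beta>1$ close to $1$. The identities (\ref{c2}) remain
valid. By continuity, $\kappa>0$ and $Q(y,1-y)>0$ for $-1/\kappa\leq y\leq1$. The
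construction in (1) now gives a metric of finite volume.

If $\gamma=\frac4m$ and $m\geq3$, then $Q(H,z)=\frac1m(H+\frac m2z)^2$. Let $y$
increase from $1$ to $y_1:=\frac m{m-2}$ on $[1,2]$ and remain constant
afterwards. Since $Q(y_1,1-y_1)=0$, the function $h:=1/\tau$ is constant for
$r\geq2$. Modify $h$ on $[3,\infty)$ so that it is smooth, nonincreasing, and
equal to $-1$ for large $r$. There we set $H:=y_1h$ and $z:=(1-y_1)h$. Then
$Q(H,z)=0$, so (\ref{e1}) still holds, and $A$ decays exponentially.

(3) Again we may assume that $\gamma$ is close to $\frac nm$, with $\beta>1$ as
above. Take $y$ as in (1) on $(0,2]$. For $r\geq2$, let $y$ alternate between
intervals on which $y=-1/\kappa$ and intervals on which $y=0$. Join these by
translates of two fixed monotone transitions of length one. Then $A$ is
nonincreasing for $r\geq2$, and each transition changes $\tau$ by a bounded
factor.

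On an interval of the first kind, (\ref{e5}) holds. The integral of $A$ over it is
at most $\frac{\beta\kappa}{\beta-1}$ times the initial value of $A\tau$, however
long the interval is. We take it long enough that $A\tau\leq1$ at its right
endpoint. On an interval of the second kind, $A$ is constant and
$\tau'=1/\gamma$. We give it length $1/A$, so that it contributes $1$ to $\int A$
and increases $A\tau$ by $1/\gamma$.

It follows that $A\tau$ is bounded, and that each cycle contributes between $1$
and a fixed constant to $\int A$. The volume is therefore infinite. By taking the
intervals of the first kind sufficiently long, we obtain
$\Vol(B(r))\leq\omega(r)$ for all large $r$.
\end{proof}

\subsection{Stable minimal hypersurfaces}

\begin{proof}[Proof of Theorem \protect\ref{D}]
Let $N$ be a unit normal of $M$ and $\mathrm{II}$ its shape operator, and denote
ambient curvatures by a bar. For a unit vector $e$ tangent to $M$, the Gauss
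equation and the curvature assumption give
\begin{equation*}
\Ric(e,e)=\overline{\Ric}(e,e)-\overline K(e,N)-|\mathrm{II}(e)|^2
\geq-\overline{\Ric}(N,N)-|\mathrm{II}|^2.
\end{equation*}
As observed in \cite{SY}, stability then implies (\ref{S}) with $\gamma=1$. For
this value of $\gamma$,
\begin{equation*}
\beta=\frac{\sqrt{n-1}}{2+\sqrt{n-1}},\qquad1-\beta=\frac2{2+\sqrt{n-1}}.
\end{equation*}
We have $1<\frac n{n-1}$ for every $n$, while $1<\frac4{n-1}$ exactly when
$n\leq4$. The lower bounds therefore follow from Theorems \ref{A} and \ref{B}.

By Lemma \ref{Real}, the example in Theorem \ref{C}(1) with $\gamma=1$ is a stable
minimal hypersurface in a complete manifold of nonnegative bi-Ricci curvature.
This shows that the exponent is optimal. For $n\geq5$, the lemma also applies to
the example of finite volume with $\gamma=\frac4{n-1}\leq1$.
\end{proof}

A hypersurface of finite index is stable outside a compact set \cite{F}. By
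Theorems \ref{A'} and \ref{B'}, the lower bounds in Theorem \ref{D} therefore hold
for each end of a two-sided minimal hypersurface of finite index.

\end{document}
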